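\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{The Sharp Khintchine Inequality with $n$ Summands for $2<p<3$\\ and a Phase Transition in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The upper Khintchine inequality bounds the $p$-th moment of a weighted sum of independent Rademacher variables with unit variance. When the number $n$ of summands is fixed and $p\geq3$, the moment is largest for equal coefficients. Whittle stated this in 1960 for all $p\geq2$, but his argument does not cover $2<p<3$, where the known sharp bound is Haagerup's dimension-free one.

We determine the sharp constant and all maximizers for every $p\in(2,3)$ and every $n$ larger than an absolute constant. For even $n$, equal coefficients are optimal throughout. For odd $n$, there is a single critical exponent $p_n=3-(2\log2+o(1))/\log n$. Above it the maximizer has $n$ equal coefficients, and below it the maximizer has $n-1$ equal coefficients and one zero. The proof also gives the sharp entropy inequality at the endpoint $p=2$.
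\end{abstract}

\section{Introduction}

Let $\epsilon_1,\ldots,\epsilon_n$ be independent Rademacher random variables. For a unit vector $a\in\mathbb R^n$ and $p>0$, put
\[
M_p(a)=\E\left|\sum_{i=1}^n a_i\epsilon_i\right|^p,
\qquad B_{p,n}=\max_{\|a\|_2=1}M_p(a).
\]
Khintchine's inequality \cite{khintchine} says that $B_{p,n}$ is bounded independently of $n$. For $p\geq2$ the optimal dimension-free bound is
\begin{equation}\label{eq:haagerup}
B_{p,n}\leq\gamma_p:=\E|Z|^p,
\end{equation}
where $Z$ is a standard Gaussian variable. The range $2<p<3$ of \eqref{eq:haagerup} is due to Haagerup \cite{haagerup}. Mordhorst \cite{mordhorst} later gave a different proof by the method of Nazarov and Podkorytov \cite{np}.

For $p>2$, equality in \eqref{eq:haagerup} is only approached as $n\to\infty$, so one may ask for $B_{p,n}$ itself. Write
\[
u_k=(\underbrace{k^{-1/2},\ldots,k^{-1/2}}_{k},0,\ldots,0),
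\qquad
M_p(u_k)=2^{-k}k^{-p/2}\sum_{j=0}^k\binom kj|k-2j|^p.
\]
Whittle \cite{whittle} asserted that
\begin{equation}\label{eq:whittle}
M_p(a)\leq M_p(u_n)
\end{equation}
for all $p\geq2$. For $p\geq3$ this is correct: $M_p$ is then Schur-concave in the squared coefficients, as shown by Eaton \cite{eaton} and Komorowski \cite{komorowski}. The reason is that the second derivative of $|x|^p$ is convex. This convexity fails for $2<p<3$, and \eqref{eq:whittle} can fail with it. For example,
\[
M_{5/2}(u_3)=1.177\ldots<1.189\ldots=M_{5/2}(u_2).
\]
To our knowledge, $B_{p,n}$ has not previously been determined in this range.

Recent work on the upper inequality includes the $L_p$--$L_4$ comparison of Bara\'nski, Murawski, Nayar, and Oleszkiewicz \cite{bmno}, and the stability estimates of Jakimiuk \cite{jakimiuk} for $p\geq3$ and of Gao and Qian \cite{gaoqian} for $p\geq4$. For the first moment, Yu \cite{yu} studied the Gaussian approximation error under a bound on the largest coefficient. Ky and Dang \cite{kydang} use the parity of nearly integer weights in a related asymptotic problem for first-level Fourier coefficients. Parity is also decisive here.

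\subsection{Our results}
Since $M_p$ is invariant under sign changes and permutations, we only consider \emph{proper} unit vectors, meaning that $a_1\geq\cdots\geq a_n\geq0$. All uniqueness statements refer to proper vectors. Below, $n_0$ is an absolute constant; in particular, it does not depend on $p$.

\textbf{Whittle's inequality in even dimensions.}
Theorem~\ref{thm:even} shows that \eqref{eq:whittle} holds for every even $n\geq n_0$ and every $p\in(2,3)$, with equality only at $a=u_n$.

\textbf{A phase transition in odd dimensions.}
Theorem~\ref{thm:odd} shows that for every odd $n\geq n_0$ there is an exponent $p_n\in(2,3)$ such that
\begin{equation}\label{eq:main}
B_{p,n}=
\begin{cases}
M_p(u_{n-1}),&2<p\leq p_n,\\
M_p(u_n),&p_n\leq p\leq3,
\end{cases}
\qquad
p_n=3-\frac{2\log2+o(1)}{\log n}.
\end{equation}
No vector other than $u_{n-1}$ and $u_n$ is ever a maximizer. Thus the optimal vector jumps at $p_n$, and for each fixed $p\in(2,3)$ Whittle's inequality fails in all large odd dimensions.

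Two effects compete. Dropping a summand moves the fourth moment away from its Gaussian value, at a cost of order $n^{-2}$. It also shifts the lattice carrying the sum so that it contains the origin, which gains an amount of order $n^{-(p+1)/2}$. The two amounts agree when $n^{(3-p)/2}$ is close to $2$.

\textbf{The entropy endpoint.}
Corollary~\ref{cor:entropy} shows that, for $n\geq n_0$, the entropy $\E S^2\log S^2$ of a unit-variance Rademacher sum $S$ with $n$ terms is maximized only by $u_{2\lfloor n/2\rfloor}$.

We do not compute $n_0$, and our results leave the finitely many dimensions below $n_0$ open.

\subsection{Organization}
Section~\ref{sec:estimates} splits the Gaussian deficit into a sum over the coordinates and a nonnegative remainder. Section~\ref{sec:maximizers} proves the two main theorems. The proofs of the supporting estimates are in Appendix~\ref{app:supporting}.

\section{The Gaussian deficit and coefficient estimates}\label{sec:estimates}

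Throughout, $p\in[2,3]$. Unless stated otherwise, constants and error terms are uniform in $p$. For a unit vector $a$, put
\[
x_i=a_i^2,\qquad \varphi_a(t)=\prod_{i=1}^n\cos(a_it),\qquad
\Delta_p(a)=\int_0^\infty\bigl(e^{-t^2/2}-\varphi_a(t)\bigr)\frac{dt}{t^{p+1}}.
\]
The difference in the integrand is $O(t^4)$ at zero, so $\Delta_p(a)$ is finite and continuous in $p$. For $2<p<4$ we have the classical formula
\[
|x|^p=C_p\int_0^\infty\Bigl(\cos xt-1+\frac{x^2t^2}2\Bigr)\frac{dt}{t^{p+1}},
\qquad C_p=\frac2\pi\Gamma(p+1)\sin\frac{\pi(p-2)}2>0.
\]
Taking expectations gives
\begin{equation}\label{eq:deficit}
\gamma_p-M_p(a)=C_p\Delta_p(a).
\end{equation}
Maximizing $M_p$ for $p>2$ is therefore the same as minimizing $\Delta_p$. We will minimize $\Delta_p$ on the closed range $[2,3]$.

\subsection{Haagerup's decomposition}
Following Haagerup \cite{haagerup}, we use the weighted AM--GM inequality
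\begin{equation}\label{eq:amgm}
|\varphi_a(t)|\leq\sum_i x_i|\cos a_it|^{1/x_i},
\end{equation}
where terms with $x_i=0$ are omitted. We keep track of the loss in this inequality. Define $D(0)=0$ and
\begin{align*}
D(x)&=x\int_0^\infty\bigl(e^{-t^2/2}-|\cos(\sqrt x\,t)|^{1/x}\bigr)\frac{dt}{t^{p+1}},\\
R(a)&=\int_0^\infty\Bigl(\sum_i x_i|\cos a_it|^{1/x_i}-\varphi_a(t)\Bigr)\frac{dt}{t^{p+1}}.
\end{align*}
Both depend on $p$. Since $\sum_ix_i=1$,
\begin{equation}\label{eq:split}
\Delta_p(a)=\sum_{i=1}^nD(x_i)+R(a).
\end{equation}
By \eqref{eq:amgm}, the integrand of $R(a)$ is nonnegative. Moreover, $R(u_k)=0$ when $k$ is even.

\begin{lemma}[The one-coordinate function]\label{lem:D}
Put $\kappa_p=2^{-p/2}\Gamma(2-p/2)/6$. The function $D$ is twice continuously differentiable on $[0,1/2]$, with $D(0)=D'(0)=0$, and on this interval
\[
D''(x)=2\kappa_p+O(\sqrt x),\qquad \partial_pD''(x)=O(1).
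\]
There is also an absolute constant $c>0$ such that $D(x)\geq cx^2$ on $[0,1/2]$.
\end{lemma}
The proof is given in Appendix~\ref{app:D}.

\subsection{Localization}
The next estimate is a quantitative form of \eqref{eq:haagerup}. We need it uniformly down to $p=2$, so we include a complete proof.

\begin{proposition}[Uniform stability]\label{prop:stability}
There is an absolute constant $c>0$ such that $\Delta_p(a)\geq c\sum_ia_i^4$ for every unit vector $a$ and every $p\in[2,3]$.
\end{proposition}
The proof is given in Appendix~\ref{app:stability}.

For even $k$ we have $\Delta_p(u_k)=kD(1/k)=O(1/k)$. Hence every minimizer $a$ of $\Delta_p$ in dimension $n$ satisfies $\max_ix_i=O(n^{-1/2})$. We expand $D$ around $1/n$. The linear terms sum to zero, so Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:jensen}
\Delta_p(a)=nD(1/n)+(\kappa_p+o(1))\sum_{i=1}^n\Bigl(x_i-\frac1n\Bigr)^2+R(a).
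\end{equation}
This identity holds for any sequence of unit vectors with $\max_ix_i\to0$.

\section{The sharp maximizers and the phase transition}\label{sec:maximizers}

\subsection{Even dimensions}

\begin{theorem}\label{thm:even}
For all sufficiently large even $n$ and all $p\in[2,3]$, the unique minimizer of $\Delta_p$ is $u_n$. Equivalently, for $p\in(2,3]$ we have $B_{p,n}=M_p(u_n)$, and $u_n$ is the unique maximizer of $M_p$.
\end{theorem}

\begin{proof}
Let $a$ be a minimizer. In \eqref{eq:jensen}, the coefficient $\kappa_p+o(1)$ is positive for large $n$, and $R(a)\geq0$. Thus $\Delta_p(a)\geq nD(1/n)=\Delta_p(u_n)$, with equality only if every $x_i$ equals $1/n$.
\end{proof}

\subsection{The peaks of the characteristic function}
For odd $n$ we need the size of $R(a)$ when most coefficients are close to $n^{-1/2}$. Put
\[
b_i=\sqrt n\,a_i,\qquad d_i=b_i-1\geq-1.
\]
The normalization $\sum_ib_i^2=n$ gives $\sum_id_i=-\frac12\sum_id_i^2$. Substituting $t=\sqrt n\,u$, we obtain
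\begin{equation}\label{eq:Rscaled}
R(a)=n^{-p/2}\int_0^\infty\Bigl(\sum_ix_i|\cos b_iu|^{1/x_i}-\prod_i\cos b_iu\Bigr)\frac{du}{u^{p+1}}.
\end{equation}
For $k\geq1$, write $W_k=[(k-\frac12)\pi,(k+\frac12)\pi]$.

\begin{lemma}[Shape of a peak]\label{lem:peak}
Let $n\to\infty$ and suppose that $\sum_id_i^2=O(1)$. Let $I\subseteq\{1,\ldots,n\}$ omit at most two indices, and put
\[
\Phi_I(u)=\prod_{i\in I}\cos b_iu,\qquad \chi_{I,k}=\prod_{i\in I}\cos(k\pi d_i).
\]
For each fixed integer $k\geq0$,
\begin{align}
\Phi_I(k\pi+z/\sqrt n)&=(-1)^{k|I|}\chi_{I,k}\,e^{-z^2/2}+o(1)
&&\text{uniformly for bounded }z,\label{eq:peak}\\
|\Phi_I(k\pi+v)|&=O_k\bigl(e^{-nv^2/\pi^2}\bigr)
&&\text{for }|v|\leq\pi/2.\label{eq:peakbound}
\end{align}
\end{lemma}
The proof is given in Appendix~\ref{app:peak}.

\begin{lemma}[The remainder in odd dimensions]\label{lem:R}
Let $n\to\infty$ through odd integers, suppose that $\sum_id_i^2=O(1)$, and put $\chi_k=\prod_{i=1}^n\cos(k\pi d_i)$. For each fixed $K$,
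\begin{equation}\label{eq:Rlower}
n^{(p+1)/2}R(a)\geq\sqrt{2\pi}\sum_{k=1}^K\frac{1-(-1)^k\chi_k}{(k\pi)^{p+1}}-o(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:Rflat}
n^{(p+1)/2}R(u_n)=\ell_p+o(1),\qquad
\ell_p:=2\sqrt{2\pi}\sum_{k\text{ odd}}(k\pi)^{-p-1}.
\end{equation}
\end{lemma}
The proof is given in Appendix~\ref{app:R}.

\subsection{Odd dimensions}

\begin{theorem}[The phase transition]\label{thm:odd}
For every sufficiently large odd $n$ there is $p_n\in(2,3)$ such that the set of minimizers of $\Delta_p$ is
\[
\{u_{n-1}\}\ \text{ for }2\leq p<p_n,\qquad
\{u_{n-1},u_n\}\ \text{ for }p=p_n,\qquad
\{u_n\}\ \text{ for }p_n<p\leq3.
\]
Moreover, $n^{(3-p_n)/2}\to2$. In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Put
\[
\Lambda=n^{(3-p)/2},\qquad
F(a)=n^2\bigl(\Delta_p(a)-nD(1/n)\bigr),\qquad
V=\sum_i(b_i^2-1)^2=\sum_id_i^2(2+d_i)^2.
\]
If $\max_ix_i\to0$, then \eqref{eq:jensen} reads
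\begin{equation}\label{eq:F}
F(a)=(\kappa_p+o(1))V+\Lambda\,n^{(p+1)/2}R(a).
\end{equation}
Together with \eqref{eq:Rflat}, this gives
\begin{equation}\label{eq:candidates}
F(u_{n-1})=\kappa_p+o(1),\qquad F(u_n)=\Lambda(\ell_p+o(1)).
\end{equation}
We will use the values
\[
\kappa_3=\frac{\sqrt{2\pi}}{24},\qquad \ell_3=\frac{\sqrt{2\pi}}{48}=\frac{\kappa_3}2.
\]

We first show that, for large $n$, every minimizer is $u_n$ or $u_{n-1}$. Suppose otherwise. Then there are odd $n\to\infty$, exponents $p=p(n)$, and proper minimizers $a\notin\{u_n,u_{n-1}\}$. Put $\rho^2=\sum_id_i^2$. Since $d_i\geq-1$ and $F(a)\leq F(u_{n-1})$,
\begin{equation}\label{eq:Vbound}
\rho^2\leq V\leq1+o(1).
\end{equation}
So Lemmas~\ref{lem:peak} and \ref{lem:R} apply. Passing to a subsequence, assume that
\[
\Lambda\to\Lambda_*\in[1,\infty],\qquad \rho\to\rho_*\leq1,\qquad V\to V_*\leq1.
\]
If $\Lambda_*$ is finite, then $p\to3$.

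\medskip\noindent
\emph{Step 1: only two limiting configurations occur.}
We claim that one of the following holds:
\begin{itemize}
\item[(A)] $\Lambda_*\leq2$ and $\rho\to0$;
\item[(B)] $2\leq\Lambda_*\leq\infty$, $b_n\to0$, and $\sum_{i<n}d_i^2\to0$.
\end{itemize}

First let $\Lambda_*=\infty$. Since $F(a)$ is bounded, \eqref{eq:F} and \eqref{eq:Rlower} with $K=1$ force $\chi_1\to-1$. Some factor $\cos\pi d_i$ therefore tends to $-1$, so some $d_i$ is within $o(1)$ of an odd integer. By \eqref{eq:Vbound} this integer is $-1$. Thus $b_n\to0$. This coordinate contributes $1-o(1)$ to $V$, and (B) follows from \eqref{eq:Vbound}.

Now let $\Lambda_*<\infty$. Letting $K\to\infty$ after $n\to\infty$ in \eqref{eq:Rlower} gives
\[
n^{(p+1)/2}R(a)\geq\frac{\kappa_3}2H-o(1),\qquad
H=\frac{48}{\pi^4}\sum_{k\geq1}\frac{1-(-1)^k\chi_k}{k^4}.
\]
Put $Y=\sum_id_i\epsilon_i$, and let $y\in[0,1]$ be the distance from $Y$ to $2\mathbb Z$. Then $\chi_k=\E\cos(k\pi y)$ and $\E y^2\leq\E Y^2=\rho^2$. We apply the Fourier series
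\[
\sum_{k\geq1}\frac{1-\cos k\theta}{k^4}=\frac{\theta^2(2\pi-\theta)^2}{48}\qquad(0\leq\theta\leq2\pi)
\]
at $\theta=\pi(1+y)$. With Jensen's inequality, it yields
\[
H=\E(1-y^2)^2\geq(1-\rho^2)_+^2.
\]
Put $\mu=\min\{1,\Lambda_*/2\}$. Comparing $a$ with both vectors in \eqref{eq:candidates}, we obtain
\begin{equation}\label{eq:limit}
V_*+\frac{\Lambda_*}2(1-\rho_*^2)^2\leq\mu.
\end{equation}
Since $d_i\geq-\rho$ for all $i$, we have $V_*\geq\rho_*^2(2-\rho_*)^2$. The left side of \eqref{eq:limit} is therefore at least
\[
\mu\bigl[\rho_*^2(2-\rho_*)^2+(1-\rho_*^2)^2\bigr]
=\mu\bigl[1+2\rho_*^2(1-\rho_*)^2\bigr].
\]
Hence $\rho_*\in\{0,1\}$. If $\rho_*=0$, then \eqref{eq:limit} gives $\Lambda_*\leq2$, which is (A). If $\rho_*=1$, then $V_*=1$, and \eqref{eq:limit} gives $\Lambda_*\geq2$. In this case
\[
2b_n\rho^2\leq\sum_id_i^2\,b_i(2+b_i)=V-\rho^2\longrightarrow0.
\]
So $b_n\to0$ and $\sum_{i<n}d_i^2=\rho^2-d_n^2\to0$, which is (B).

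\medskip\noindent
\emph{Step 2: case (A) is impossible.}
Here $b_i\to1$ uniformly in $i$. Since $a\neq u_n$, we have $b_1>b_n$. Put
\[
\alpha=b_1-b_n\to0,\qquad \beta=b_1+b_n\to2,\qquad
h(u)=\frac{\sin\alpha u}{\alpha}-\frac{\sin\beta u}{\beta}.
\]
Then $|h(u)|\leq2u$, and $h(u)=(\beta^2-\alpha^2)u^3/6+O(u^5)$. Direct differentiation gives
\[
\Bigl(\frac{\partial}{\partial(b_1^2)}-\frac{\partial}{\partial(b_n^2)}\Bigr)\cos b_1u\,\cos b_nu
=-\frac{\alpha\beta}{4b_1b_n}\,u\,h(u).
\]
All coordinates of $a$ are positive, so we may vary $b_1^2$ in either direction while keeping $b_1^2+b_n^2$ fixed. The bounds on $h$ justify differentiating $\Delta_p$ under the integral sign, because $p$ is near $3$. Minimality gives
\begin{equation}\label{eq:stationary}
J:=\int_0^\infty\Phi_I(u)h(u)\frac{du}{u^p}=0,\qquad I=\{2,\ldots,n-1\}.
\end{equation}

We evaluate $\sqrt nJ$ peak by peak. Note that $|I|$ is odd and that $\chi_{I,k}\to1$ for each $k$. Lemma~\ref{lem:peak} and dominated convergence give
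\begin{align*}
\sqrt n\int_0^{\pi/2}\Phi_I(u)h(u)\frac{du}{u^p}
&\longrightarrow\frac1{\Lambda_*}\cdot\frac23\int_0^\infty e^{-z^2/2}\,dz=\frac{\sqrt{2\pi}}{3\Lambda_*},\\
\sqrt n\int_{W_k}\Phi_I(u)h(u)\frac{du}{u^p}
&\longrightarrow\frac{(-1)^k\sqrt{2\pi}}{(k\pi)^2}\qquad(k\geq1).
\end{align*}
By the AM--GM inequality,
\[
\int_{W_k}|\Phi_I(u)|\,du\leq\frac1{n-2}\sum_{i\in I}\int_{W_k}|\cos b_iu|^{n-2}\,du=O(n^{-1/2}),
\]
uniformly in $k$. The contribution of $W_k$ to $\sqrt nJ$ is thus $O(k^{-3/2})$, and we may sum the limits. Since $\sum_{k\geq1}(-1)^k(k\pi)^{-2}=-1/12$ and $\Lambda_*\leq2$,
\[
\sqrt nJ\longrightarrow\sqrt{2\pi}\Bigl(\frac1{3\Lambda_*}-\frac1{12}\Bigr)>0.
\]
This contradicts \eqref{eq:stationary}.

\medskip\noindent
\emph{Step 3: case (B) is impossible.}
If $b_n=0$, Theorem~\ref{thm:even} in dimension $n-1$ gives $a=u_{n-1}$. Hence $b_n>0$. The function $D$ is convex and nonnegative near zero. Using its tangent at $1/(n-1)$ for the first $n-1$ coordinates, we get
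\begin{equation}\label{eq:loss}
\sum_iD(x_i)\geq(n-1)D\Bigl(\frac1{n-1}\Bigr)-x_nD'\Bigl(\frac1{n-1}\Bigr)
=\Delta_p(u_{n-1})-(2\kappa_p+o(1))\frac{b_n^2}{n^2}.
\end{equation}

We show that the first peak of $R(a)$ outweighs this loss. Take $I=\{1,\ldots,n-1\}$, fix $L>0$, and let $u=\pi+z/\sqrt n$ with $|z|\leq L$. Since $|I|$ is even, \eqref{eq:peak} gives $\Phi_I(u)=e^{-z^2/2}+o(1)$. The AM--GM inequality with weights $x_i/(1-x_n)$ gives
\[
\sum_{i<n}x_i|\cos b_iu|^{1/x_i}\geq(1-x_n)\Phi_I(u)^{1/(1-x_n)}
=\Phi_I(u)\bigl(1-O_L(b_n^2/n)\bigr).
\]
On the other hand,
\[
\prod_{i=1}^n\cos b_iu=\Phi_I(u)\cos b_nu=\Phi_I(u)\Bigl(1-\Bigl(\frac{\pi^2}2+o(1)\Bigr)b_n^2\Bigr).
\]
The integrand in \eqref{eq:Rscaled} is nonnegative, so we may restrict it to this interval. Letting $L\to\infty$ after $n\to\infty$, we obtain
\begin{equation}\label{eq:gain}
R(a)\geq(1-o(1))\,\frac{\Lambda\sqrt{2\pi}}{2\pi^{p-1}}\cdot\frac{b_n^2}{n^2}.
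\end{equation}
If $\Lambda_*=\infty$, this exceeds the loss in \eqref{eq:loss} for large $n$. If $\Lambda_*<\infty$, then $p\to3$ and $\Lambda_*\geq2$, and the same conclusion follows from
\[
\frac{\Lambda_*\sqrt{2\pi}}{2\pi^2}\geq\frac{\sqrt{2\pi}}{\pi^2}>\frac{\sqrt{2\pi}}{12}=2\kappa_3.
\]
In both cases \eqref{eq:split} gives $\Delta_p(a)>\Delta_p(u_{n-1})$, a contradiction.

\medskip\noindent
\emph{Step 4: the two candidates cross exactly once.}
We have
\[
F(u_n)=n^2\int_{\pi\sqrt n/2}^\infty\bigl(|\cos(t/\sqrt n)|^n-\cos^n(t/\sqrt n)\bigr)\frac{dt}{t^{p+1}},
\]
so $\partial_p\log F(u_n)\leq-\log(\pi\sqrt n/2)$. Next, Taylor's formula around $1/n$ expresses
\[
F(u_{n-1})=n^2\bigl[(n-1)D(1/(n-1))-nD(1/n)\bigr]
\]
as the integral of $D''/2$ against a positive measure on $[0,1/(n-1)]$. This measure has mass $n/(n-1)$ and does not depend on $p$. Lemma~\ref{lem:D} therefore gives $\partial_p\log F(u_{n-1})=O(1)$.

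For large $n$, the ratio $F(u_n)/F(u_{n-1})$ is thus strictly decreasing on $[2,3]$. By \eqref{eq:candidates}, it tends to infinity at $p=2$ and to $1/2$ at $p=3$. Hence it equals $1$ at exactly one point $p_n$, and the minimizers are as stated. At $p=p_n$, \eqref{eq:candidates} shows that $\Lambda$ is bounded. Consequently $p_n\to3$ and $\Lambda\to\kappa_3/\ell_3=2$.
\end{proof}

\begin{corollary}[The entropy endpoint]\label{cor:entropy}
For all sufficiently large $n$, the quantity $\E S^2\log S^2$, where $S=\sum_{i=1}^na_i\epsilon_i$ and $a$ is a proper unit vector, attains its maximum only at $a=u_{2\lfloor n/2\rfloor}$.
\end{corollary}
The proof is given in Appendix~\ref{app:entropy}.

\section{Conclusion}
Theorems~\ref{thm:even} and \ref{thm:odd}, together with the results of Eaton and Komorowski, give the sharp upper Khintchine constant $B_{p,n}$ for all $p>2$ and all $n\geq n_0$. In these dimensions, Whittle's inequality fails exactly when $n$ is odd and $2<p<p_n$. Our argument for odd $n$ passes to subsequences and gives no numerical value for $n_0$. We expect that no lower bound on the dimension is needed.

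\begin{conjecture}
For every $n\geq2$ and every $p\in(2,3)$, $B_{p,n}=\max\{M_p(u_{n-1}),M_p(u_n)\}$.
\end{conjecture}

\appendix
\section{Proofs of supporting results}\label{app:supporting}

\subsection{Proof of Lemma~\ref{lem:D}}\label{app:D}
\begin{proof}
Put $s=1/x\geq2$. The substitution $t=\sqrt s\,u$ gives $D(x)=x^{1+p/2}(P(s)-Q(s))$, where
\[
P(s)=\int_0^\infty\bigl(e^{-su^2/2}-1_{\{u<\pi/2\}}\cos^su\bigr)\frac{du}{u^{p+1}},\qquad
Q(s)=\int_{\pi/2}^\infty|\cos u|^s\frac{du}{u^{p+1}}.
\]
As in \cite{np,mordhorst}, we pass to distribution functions. For $w>0$, let $v=\arccos e^{-w}$, so that $v\leq\sqrt{2w}$. Tonelli's theorem gives
\begin{equation}\label{eq:layer}
P(s)=\int_0^\infty se^{-sw}m(w)\,dw,\qquad m(w)=\int_v^{\sqrt{2w}}\frac{du}{u^{p+1}}.
\end{equation}
Folding the integral for $Q$ onto one period gives
\begin{equation}\label{eq:fold}
Q(s)=\int_{-\pi/2}^{\pi/2}g(y)\cos^sy\,dy,\qquad
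g(y)=\frac12\sum_{k\geq1}\bigl[(k\pi+y)^{-p-1}+(k\pi-y)^{-p-1}\bigr].
\end{equation}

\emph{Regularity.}
Write $m(w)=w^{1-p/2}q(w)$, where
\[
q(w)=2^{-p/2}\,\frac{(2w/v^2)^{p/2}-1}{pw}.
\]
The ratio $2w/v^2$ is analytic near $w=0$ and equals $1+w/3+O(w^2)$. Thus $q$ is smooth in $(w,p)\in[0,\infty)\times[2,3]$, and $q(0)=2^{-p/2}/6$. For $w\geq1$, $v$ is bounded away from zero and has bounded derivatives, so all derivatives of $q$ grow at most polynomially in $w$. By \eqref{eq:layer},
\[
x^{1+p/2}P(1/x)=x^2\int_0^\infty e^{-z}z^{1-p/2}q(xz)\,dz.
\]
The last integral is smooth in $(x,p)\in[0,1/2]\times[2,3]$ and equals $\kappa_p$ at $x=0$.

Since $g$ and $\partial_pg$ are bounded, \eqref{eq:fold} gives, for $j=0,1,2$,
\[
|Q^{(j)}(s)|+|\partial_pQ^{(j)}(s)|
=O\Bigl(\int_0^{\pi/2}|\log\cos y|^j\cos^sy\,dy\Bigr)=O(s^{-j-1/2}).
\]
Hence the $j$-th derivative of $x^{1+p/2}Q(1/x)$ is $O(x^{(p+3)/2-j})$. Differentiating in $p$ costs at most a further factor $O(\log(1/x))$. This proves the regularity statements.

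\emph{Positivity.}
We have
\[
2w=-2\log\cos v=\sum_{k\geq1}c_kv^{2k},\qquad c_k=\frac{2(4^k-1)\zeta(2k)}{k\pi^{2k}}.
\]
Here $c_1=1$ and $c_2=1/6$, while $c_k\geq(2/k)(2/5)^k\geq6^{1-k}$ for $k\geq3$. Thus $\sqrt{2w}\geq\tilde v$, where $\tilde v^{-2}=v^{-2}-1/6$. Since $v<\pi/2$, we have $\tilde v<2.05$. It follows that
\[
m(w)\geq2.05^{2-p}\int_v^{\tilde v}\frac{du}{u^3}=\frac{2.05^{2-p}}{12},
\qquad\text{and so}\qquad P(s)\geq\frac{2.05^{2-p}}{12}.
\]

The function $g$ is a power series in $y^2$ with nonnegative coefficients. Therefore
\[
g(y)\leq g(0)+\frac{4y^2}{\pi^2}\bigl(g(\pi/2)-g(0)\bigr)\qquad(|y|\leq\pi/2).
\]
Integrating against $\cos^2y$ gives
\[
Q(s)\leq Q(2)\leq\Bigl(\frac\pi3+\frac1\pi\Bigr)g(0)+\Bigl(\frac\pi6-\frac1\pi\Bigr)g(\pi/2).
\]
The values at the two endpoint exponents are as follows:
\[
\begin{array}{c|c|c|c}
p&g(0)&g(\pi/2)&\text{upper bound for }Q(2)\\ \hline
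2&\zeta(3)/\pi^3&(7\zeta(3)-4)/\pi^3&0.0825\\
3&1/90&1/6-8/\pi^4&0.033
\end{array}
\]
By H\"older's inequality, $Q(2)$ is log-convex in $p$. Since $0.033<0.0825/2.05$, we get $Q(2)\leq0.0825\cdot2.05^{2-p}$ for all $p\in[2,3]$. As $0.0825<1/12$, the difference $P(s)-Q(s)$ is bounded below by a positive absolute constant.

Thus $D(x)\geq c\,x^{5/2}$ on $[0,1/2]$. Near zero, the regularity statements give $D(x)\geq\kappa_px^2/2$. These two bounds imply the last claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stability}}\label{app:stability}
\begin{proof}
Assume that $a$ is proper. If $x_1\leq1/2$, the claim follows from \eqref{eq:split} and Lemma~\ref{lem:D}. Since $\sum_ia_i^4\leq1$, it remains to bound $\Delta_p(a)$ below by a positive absolute constant when $x_1\geq1/2$. By continuity we may assume that $r=p-2>0$.

Put $\eta=\E Z^2\log Z^2=0.7296\ldots$. The derivative of $\log\gamma_p$ at $p=2$ is $\eta/2$. Its second derivative on $[2,3]$ is
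\[
\frac14\sum_{j\geq0}\Bigl(j+\frac{p+1}2\Bigr)^{-2}\geq\frac14\Bigl(\frac{\pi^2}6-1\Bigr)>0.16.
\]
Hence $\log\gamma_p\geq\eta r/2+0.08r^2$. Also $C_p\leq r\Gamma(3+r)\leq r(2+4r)$, by convexity of $\Gamma$. For $1\leq\theta\leq e^\eta$ we therefore have
\begin{equation}\label{eq:theta}
\frac{\gamma_p-\theta^{r/2}}{C_p}\geq\frac{(\eta-\log\theta)/2+0.08r}{2+4r}
\geq\min\Bigl\{\frac{\eta-\log\theta}4,\ 0.02\Bigr\}.
\end{equation}
Since $M_p(u_2)=2^{r/2}$, the choice $\theta=2$ gives
\begin{equation}\label{eq:u2}
\Delta_p(u_2)\geq0.009.
\end{equation}

First suppose that $x_1\geq0.7$. Then $M_4(a)=3-2\sum_ix_i^2\leq2.02$, and H\"older's inequality gives $M_p(a)\leq2.02^{r/2}$. By \eqref{eq:theta}, $\Delta_p(a)\geq0.006$.

Now suppose that $x_1=(1+\delta)/2$ with $0\leq\delta\leq0.4$. Put $\sigma^2=1-x_1$ and $\psi(t)=\prod_{i\geq2}\cos a_it$. We use the identity
\begin{align*}
2\bigl(e^{-t^2/2}-\varphi_a(t)\bigr)
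={}&\bigl(e^{-x_1t^2}-\cos^2a_1t\bigr)+\bigl(e^{-\sigma^2t^2}-\psi(t)^2\bigr)\\
&+\bigl(\psi(t)-\cos a_1t\bigr)^2-\bigl(e^{-\sigma^2t^2/2}-e^{-x_1t^2/2}\bigr)^2,
\end{align*}
and integrate its four terms against $t^{-p-1}\,dt$.

The first term contributes $(1+\delta)^{p/2}\Delta_p(u_2)\geq0.009(1+\delta)$, by \eqref{eq:u2}.

The second term contributes a nonnegative amount. Indeed, $\psi^2$ is the characteristic function of a Rademacher sum in which every coefficient occurs twice. After normalization its squared coefficients are at most $1/2$, so the case already proved applies.

For the third term, $\psi(t)\geq1-\sigma^2t^2/2$ and $\cos a_1t\leq1-x_1t^2/2+x_1^2t^4/24$. For $\delta>0$ this gives
\[
\psi(t)-\cos a_1t\geq\frac{\delta t^2}2\Bigl(1-\frac{t^2}{T^2}\Bigr),\qquad T=\frac{\sqrt{48\delta}}{1+\delta}.
\]
Since $t^{3-p}\geq1-(1-t)_+$, the third term contributes at least
\[
\frac{\delta^2}4\int_0^Tt^{3-p}\Bigl(1-\frac{t^2}{T^2}\Bigr)^2dt
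\geq\frac{\delta^2}4\Bigl(\frac{8T}{15}-\frac12\Bigr)
\geq\delta^2\Bigl(\frac{0.92\sqrt\delta}{1+\delta}-\frac18\Bigr).
\]

The square in the fourth term equals $4e^{-t^2/2}\sinh^2(\delta t^2/4)$, which is at most $\delta^2(1-e^{-t^2/2})^2$. The integral of $(1-e^{-t^2/2})^2t^{-p-1}$ is $(\log2)/2$ at $p=2$ and $\sqrt{2\pi}(\sqrt2-1)/3$ at $p=3$. Both values are less than $0.35$, so by log-convexity this bound holds for all $p\in[2,3]$.

Adding the four contributions, we obtain
\begin{equation}\label{eq:delta}
2\Delta_p(a)\geq0.009(1+\delta)+\delta^2\Bigl(\frac{0.92\sqrt\delta}{1+\delta}-0.475\Bigr).
\end{equation}
The right side is continuous in $\delta$, independent of $p$, and positive at $\delta=0$. It remains to check that, on $(0,0.4]$,
\[
\frac{0.92\sqrt\delta}{1+\delta}+\frac{0.009(1+\delta)}{\delta^2}>0.475.
\]
The first summand increases and the second decreases. On each interval below, we evaluate the first at the left endpoint and the second at the right endpoint:
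\[
\begin{array}{c|ccccc}
\text{interval}&(0,0.1]&[0.1,0.2]&[0.2,0.27]&[0.27,0.34]&[0.34,0.4]\\ \hline
\text{first summand}\geq&0&0.264&0.342&0.376&0.400\\
\text{second summand}\geq&0.990&0.270&0.156&0.104&0.078
\end{array}
\]
Every column sums to more than $0.475$. The right side of \eqref{eq:delta} therefore has a positive minimum on $[0,0.4]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:peak}}\label{app:peak}
\begin{proof}
Let $u=k\pi+v$. Since $b_iu=k\pi+v+d_iu$, we have $\sin^2b_iu\geq\frac12\sin^2v-d_i^2u^2$. Using $|\cos y|\leq e^{-(\sin^2y)/2}$ and $\sin^2v\geq4v^2/\pi^2$, we get
\[
|\Phi_I(u)|\leq\exp\Bigl(-\frac{|I|v^2}{\pi^2}+\frac{u^2}2\sum_id_i^2\Bigr).
\]
This proves \eqref{eq:peakbound}.

For \eqref{eq:peak}, take $v=z/\sqrt n$ and put $y_i=k\pi d_i+b_iv$, so that $\cos b_iu=(-1)^k\cos y_i$. Fix a small $\tau>0$ and let $I'=\{i\in I:|d_i|\leq\tau\}$. Only $O(\tau^{-2})$ indices lie outside $I'$, and for each of them $\cos y_i=\cos(k\pi d_i)+o(1)$.

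Since $\sum_id_i=-\frac12\sum_id_i^2$ is bounded, we have $\sum_{I'}d_ib_i=O_\tau(1)$ and $\sum_{I'}b_i^2=n+O_\tau(1)$. Thus
\[
\sum_{i\in I'}y_i^2=\sum_{i\in I'}(k\pi d_i)^2+z^2+o(1).
\]
For $i\in I'$ and large $n$, both $y_i$ and $k\pi d_i$ are $O_k(\tau)$, and the sums of their squares are bounded. The expansion $\log\cos y=-y^2/2+O(y^4)$ gives
\[
\sum_{i\in I'}\log\cos y_i=\sum_{i\in I'}\log\cos(k\pi d_i)-\frac{z^2}2+O(\tau^2)+o(1),
\]
where the implied constant is independent of $\tau$. Letting $n\to\infty$ and then $\tau\to0$ proves \eqref{eq:peak}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:R}}\label{app:R}
\begin{proof}
The integrand in \eqref{eq:Rscaled} is nonnegative, so we may restrict it to $W_1\cup\cdots\cup W_K$. Fix $k\leq K$. Since $n$ is odd, Lemma~\ref{lem:peak} and dominated convergence give
\[
\sqrt n\int_{W_k}\prod_i\cos b_iu\,\frac{du}{u^{p+1}}
=\frac{\sqrt{2\pi}\,(-1)^k\chi_k}{(k\pi)^{p+1}}+o(1).
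\]

Next fix $0<\tau<1/(8K)$. If $|d_i|\leq\tau$, then $k\pi/b_i$ lies in $W_k$ and stays away from its endpoints. At $u=k\pi/b_i+z/\sqrt n$ we have
\[
|\cos b_iu|^{1/x_i}=|\cos(b_iz/\sqrt n)|^{n/b_i^2}\longrightarrow e^{-z^2/2},
\]
uniformly over these indices and over bounded $z$. Hence
\[
\sqrt n\int_{W_k}|\cos b_iu|^{1/x_i}\frac{du}{u^{p+1}}
\geq\frac{\sqrt{2\pi}\,(1-\tau)^{p+1}}{(k\pi)^{p+1}}-o(1).
\]
The weights $x_i$ of the remaining indices sum to $O(\tau^{-2}n^{-1})$. We sum over $i$ with weights $x_i$, then over $k$, and let $\tau\to0$. This proves \eqref{eq:Rlower}.

For $a=u_n$, the integrand in \eqref{eq:Rscaled} is $2|\cos u|^nu^{-p-1}$ on the intervals $W_k$ with $k$ odd, and zero elsewhere. Laplace's method gives
\[
\sqrt n\int_{W_k}|\cos u|^n\frac{du}{u^{p+1}}=\frac{\sqrt{2\pi}}{(k\pi)^{p+1}}+o(1).
\]
The left side is $O(k^{-3})$ uniformly in $n$. Summing over odd $k$ proves \eqref{eq:Rflat}.
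\end{proof}

\subsection{Proof of Corollary~\ref{cor:entropy}}\label{app:entropy}
\begin{proof}
Divide \eqref{eq:deficit} by $p-2$ and let $p\downarrow2$. Since $C_p/(p-2)\to2$, we obtain
\[
\E Z^2\log Z^2-\E S^2\log S^2=4\Delta_2(a).
\]
The claim is therefore the case $p=2$ of Theorems~\ref{thm:even} and \ref{thm:odd}.
\end{proof}

\end{document}
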